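\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The optimal Poincar\'e inequality for triangles]{Averaging along rays: a short proof of the \\ optimal Poincar\'{e} inequality for triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laugesen and Siudeja proved that the first nonzero Neumann eigenvalue of a triangle of diameter $D$ exceeds $j_{1,1}^2/D^2$, and that the constant is sharp. A short, elementary proof is given.

The proof splits the variance of an arbitrary function into a part along the rays from one vertex and a part across those rays. Each part is estimated by the Cauchy--Schwarz inequality. No information about the shape of the eigenfunctions is needed.
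\end{abstract}

\maketitle

\section{\bf Introduction}

On a convex plane domain of diameter $D$, the first nonzero Neumann eigenvalue of the Laplacian obeys the Payne--Weinberger bound $\mu_1 D^2 \geq \pi^2$, and thin rectangles come arbitrarily close to equality \cite{PW60}. Laugesen and Siudeja \cite{LS10} found the best constant when the domain is a triangle:
\[
\text{$\mu_1 D^2 > j_{1,1}^2$, and thin acute isosceles triangles approach equality.}
\]
Here $j_{1,1} \simeq 3.8317$ is the smallest positive zero of the Bessel function $J_1$. In other words, $D^2/j_{1,1}^2$ is the optimal constant in the Poincar\'e inequality for triangles of diameter $D$.

We prove this theorem by a direct calculation. After one stretch the triangle is isosceles, and we sweep it out by rays from the apex, labelled by $t \in (-1,1)$. The variance of a function $v$ along the rays is controlled by $v_x^2 + t^2 v_y^2$, through the Poincar\'e inequality for Bessel's operator. The variance across the rays is controlled by $(1-t^2)v_y^2$, through the one for Legendre's operator. These two expressions add up to $|\nabla v|^2$.

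Two earlier proofs are known to us, the original one \cite{LS10} and a recent one by Seto, Wei and Xia \cite{SWX26}. Both study the eigenfunction, the first through its symmetry and the second through its nodal set. The argument below treats all functions alike and has no cases according to the aperture. Its only numerical input is that $j_{1,1}<4$. A fuller comparison appears in Section~\ref{results}.

The survey \cite{LS17} describes many other extremal problems for eigenvalues of triangles.

\section{\bf Notation}

Triangles are open and nondegenerate, and functions are real valued. A triangle $T$ has diameter $D$ and perimeter $L$. Its \textbf{fundamental tone} is the first nonzero Neumann eigenvalue
\[
\mu_1(T) = \min R[v], \qquad R[v] = \frac{\int_T |\nabla v|^2 \, dA}{\int_T v^2 \, dA} ,
\]
where the minimum runs over nonzero $v \in H^1(T)$ having mean value zero. The \textbf{aperture} of an isosceles triangle is its angle at the apex.

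Abbreviate $j=j_{1,1}$, and put $\phi(r) = -J_0(jr)$. The identities $J_0'=-J_1$ and $(xJ_1)'=xJ_0$ give
\begin{equation} \label{eq:phi}
-(r\phi')' = j^2 r \phi, \qquad \phi'>0 \text{ on } (0,1), \qquad \phi'(1)=0 .
\end{equation}

We average over $r \in (0,1)$ and $t \in (-1,1)$ with the probability measures $2r\,dr$ and $dt/2$:
\[
\E_r[f] = \int_0^1 f \, 2r \, dr , \qquad \E_t[g] = \int_{-1}^1 g \, \frac{dt}{2} , \qquad \E = \E_t \E_r .
\]
The corresponding variances are $\Var_r$, $\Var_t$ and $\Var$. For example, $\Var_r f = \E_r[f^2]-\E_r[f]^2$.

\section{\bf Results} \label{results}

\begin{theorem}[Laugesen and Siudeja \cite{LS10}] \label{th:main}
Every triangle satisfies
\[
\mu_1 D^2 > j_{1,1}^2 .
\]
The constant is best possible, since $\mu_1 D^2 \to j_{1,1}^2$ for isosceles triangles whose aperture tends to $0$.
\end{theorem}

Two consequences, also from \cite{LS10}, follow at once. The first restates the theorem by means of the Rayleigh quotient.

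\begin{corollary}[Poincar\'e inequality]
If $T$ is a triangle and $v \in H^1(T)$ is nonzero with mean value zero, then
\[
\int_T v^2 \, dA < \frac{D^2}{j_{1,1}^2} \int_T |\nabla v|^2 \, dA .
\]
\end{corollary}

The second holds because $L>2D$, with $L/D \to 2$ as the aperture tends to $0$.

\begin{corollary}
Every triangle satisfies $\mu_1 L^2 > 4j_{1,1}^2$, and the constant is best possible.
\end{corollary}

\subsubsection*{Remarks on the literature.}
The proof in \cite{LS10} first shows that the fundamental mode of an isosceles triangle with aperture below $\pi/3$ is symmetric, by comparisons with a sector, an interval and the equilateral triangle. It then bisects and stretches infinitely often. We borrow two easy steps from that paper, and prove them again below: the initial stretch to an isosceles triangle, and the trial function that shows sharpness. The symmetry theorems of \cite{LS10} are neither used nor reproved.

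Seto, Wei and Xia \cite{SWX26} argue by contradiction. If $\mu_1 D^2 \leq j_{1,1}^2$, then Green's identity with a radial solution centered at each vertex, together with unique continuation from the boundary, forces the fundamental mode to change sign on all three sides. The structure theory of nodal sets and Euler's formula then produce three nodal domains, against Courant's theorem. Their method extends to spherical and hyperbolic triangles, which we do not treat. In the plane, the proof below replaces all of these tools with Fubini's theorem and the Cauchy--Schwarz inequality.

Dai, Sun and Zhang \cite{DSZ26} recently showed that $\mu_1 D^2$ increases with the aperture of an isosceles triangle. They average symmetric functions over slices parallel to the base, and use also the equilateral eigenfunction.

Splitting a variance into radial and angular parts is a standard device in the study of log-concave measures; see Bobkov \cite{B03} and Huet \cite{H11}, where the constants are not sharp. The one dimensional inequalities in the next section are classical. What appears to be new is that the Legendre weight $1-t^2$ matches the part of the gradient left over by the radial estimate, so that the splitting gives the sharp constant for triangles.

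\section{\bf The interval and two of its Poincar\'e inequalities}

The next lemma says that the radial Neumann problem on the unit disk has first nonzero eigenvalue at least $j^2$, and that Legendre's operator has first nonzero eigenvalue at least $2$. For completeness we include the usual Cauchy--Schwarz proof, which is an instance of the variational formula of Chen and Wang \cite{CW97}; see also \cite{C99}.

\begin{lemma} \label{le:1D}
For $f \in C^1[0,1]$ and $g \in C^1[-1,1]$,
\begin{align}
\Var_r f & \leq \frac{1}{j^2} \, \E_r \big[ (f')^2 \big] , \label{eq:bessel} \\
\Var_t g & \leq \frac{1}{2} \, \E_t \big[ (1-t^2) (g')^2 \big] . \label{eq:legendre}
\end{align}
\end{lemma}

\begin{proof}
Let $m$ be either of the two probability measures. Suppose $\psi$ is smooth with $\psi'>0$ inside the interval and $\int \psi \, dm = 0$. Put
\[
\Psi(s) = \int_{\{q>s\}} \psi(q) \, dm(q) = -\int_{\{p<s\}} \psi(p) \, dm(p) .
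\]
For $p<q$, Cauchy--Schwarz gives $\big( f(q)-f(p) \big)^2 \leq \big( \psi(q)-\psi(p) \big) \int_p^q (f')^2/\psi' \, ds$. Hence by Fubini's theorem,
\begin{align*}
\Var_m f & = \iint_{\{p<q\}} \big( f(q)-f(p) \big)^2 \, dm(p) \, dm(q) \\
& \leq \int \frac{f'(s)^2}{\psi'(s)} \iint_{\{p<s<q\}} \big( \psi(q)-\psi(p) \big) \, dm(p) \, dm(q) \, ds \\
& = \int f'(s)^2 \, \frac{\Psi(s)}{\psi'(s)} \, ds ,
\end{align*}
since the inner integral equals $m\{p<s\} \Psi(s) + m\{q>s\} \Psi(s) = \Psi(s)$.

For \eqref{eq:bessel}, take $\psi=\phi$. Integrating \eqref{eq:phi} shows that $\E_r[\phi]=0$ and $\Psi(r)=2r\phi'(r)/j^2$. For \eqref{eq:legendre}, take $\psi(t)=t$, so that $\Psi(t)=(1-t^2)/4$.
\end{proof}

\section{\bf Isosceles triangles}

Let $T(\alpha)$ be the isosceles triangle with vertices $(0,0)$ and $(h,\pm b)$, where
\[
h = \cos(\alpha/2), \qquad b = \sin(\alpha/2), \qquad 0 < \alpha \leq \pi/3 .
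\]
It has aperture $\alpha$ and diameter $1$. Note $h^2+b^2=1$ and $b \leq 1/2$. Introduce coordinates on $T(\alpha)$ by
\[
(x,y) = r \, (h,bt), \qquad 0<r<1, \quad -1<t<1 ,
\]
so that fixing $t$ gives a ray from the apex. Since $dA = hb \, r \, dr \, dt$ and the triangle has area $hb$, the average $\E$ is simply the mean value over $T(\alpha)$.

\begin{lemma} \label{le:iso}
When $0<\alpha \leq \pi/3$,
\[
j^2 < \mu_1 \big( T(\alpha) \big) \leq \frac{j^2}{\cos^2(\alpha/2)} .
\]
\end{lemma}

\begin{proof}
(a) \emph{Lower bound.} Suppose first that $v$ is $C^1$ on the closed triangle. By the chain rule,
\[
v_r = h v_x + bt v_y , \qquad v_t = br v_y .
\]
Write $g(t)=\E_r[v]$ for the average of $v$ along a ray. Cauchy--Schwarz gives
\[
g'(t)^2 = b^2 \, \E_r[r v_y]^2 \leq b^2 \, \E_r[r^2] \, \E_r[v_y^2] = \frac{b^2}{2} \, \E_r[v_y^2] .
\]
Adding and subtracting $\E_t[g^2]$ in the definition of the variance, we have
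\[
\Var v = \E_t[\Var_r v] + \Var_t g .
\]
Apply \eqref{eq:bessel} to the first term and \eqref{eq:legendre} to the second:
\begin{equation} \label{eq:key}
\Var v \leq \frac{1}{j^2} \, \E \big[ (h v_x + bt v_y)^2 \big] + \frac{b^2}{4} \, \E \big[ (1-t^2) v_y^2 \big] .
\end{equation}
Both sides are continuous in the $H^1$ norm, and so by density \eqref{eq:key} holds for all $v \in H^1 \big( T(\alpha) \big)$.

Because $h^2+b^2=1$, and because $b \leq 1/2$ and $j<4$, we have
\[
(h v_x + bt v_y)^2 \leq v_x^2 + t^2 v_y^2 \qquad \text{and} \qquad \frac{b^2}{4} \leq \frac{1}{16} < \frac{1}{j^2} .
\]
Therefore
\begin{equation} \label{eq:sum}
j^2 \Var v \leq \E \big[ v_x^2 + t^2 v_y^2 \big] + \E \big[ (1-t^2) v_y^2 \big] = \E \big[ |\nabla v|^2 \big] .
\end{equation}
This inequality is strict for nonconstant $v$. Indeed, if $v_y \not\equiv 0$ then strictness comes from $b^2/4<1/j^2$, while if $v_y \equiv 0$ then \eqref{eq:key} says $j^2 \Var v \leq h^2 \, \E[v_x^2] < \E[v_x^2]$. Taking $v$ to minimize the Rayleigh quotient, we obtain $\mu_1 \big( T(\alpha) \big) > j^2$.

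\smallskip
(b) \emph{Upper bound.} As in \cite{LS10}, use the trial function $v=\phi(r)=\phi(x/h)$. It has mean value $\E_r[\phi]=0$. Multiplying the equation in \eqref{eq:phi} by $\phi$ and integrating by parts gives $\E_r[(\phi')^2] = j^2 \, \E_r[\phi^2]$. Hence $R[v]=j^2/h^2$.
\end{proof}

\section{\bf Proof of Theorem~\ref{th:main}: the sharp bound on $\mu_1 D^2$}

It remains to stretch a given triangle $T$ into an isosceles one, following \cite{LS10}. The quantity $\mu_1 D^2$ is invariant under similarities. So we may assume $D=1$, and that the vertices are $(0,0)$, $(1,0)$ and $(\xi,\eta)$, with $\xi \geq 1/2$ and $\eta>0$. Then $\xi^2+\eta^2 \leq 1$, so that $\xi=\cos \alpha$ for some $\alpha \in (0,\pi/3]$, and
\[
k = \frac{\sin \alpha}{\eta} \geq 1 .
\]
The map $(x,y) \mapsto (x,ky)$ moves the third vertex to $(\cos \alpha, \sin \alpha)$, and thus carries $T$ onto a congruent copy of $T(\alpha)$.

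Let $v$ minimize the Rayleigh quotient on $T$. The function $v(x,y/k)$ has mean value zero on the stretched triangle. By Lemma~\ref{le:iso} and a change of variable,
\[
j^2 < \mu_1 \big( T(\alpha) \big) \leq \frac{\int_T (v_x^2 + k^{-2} v_y^2) \, dA}{\int_T v^2 \, dA} \leq \mu_1(T) .
\]
Lemma~\ref{le:iso} also shows that $\mu_1 \big( T(\alpha) \big) \to j^2$ as $\alpha \to 0$, which is the assertion of sharpness. \qed

\end{document}
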